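\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\opinit}{\mathtt{init}}
\newcommand{\opread}{\mathtt{read}}
\newcommand{\opwrite}{\mathtt{write}}
\newcommand{\touch}{\mathtt{touch}}
\newcommand{\isblank}{\mathtt{blank}}
\newcommand{\initv}{\mathit{initv}}

\title{In-Place Initializable Arrays from a Lazy Sparse Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In an initializable array, single entries can be read and written, and all entries can be reset to a given value at once.
Katoh and Goto proved that, on a word RAM with $w$-bit words, $N$ entries of $\ell\in O(w)$ bits can be kept in $N\ell+1$ bits with constant worst-case time for all three operations.
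We give a simpler proof.
We first allow a slow initialization, and keep the unwritten positions in a textbook sparse set whose two arrays are one and the same.
The first write to a position is then an ordinary deletion from this set.
We next postpone the initialization with a one-line routine, and show that the algorithm cannot tell the difference.
The unintended chains that earlier proofs detect and repair never arise.
\end{abstract}

\section{Introduction}

A program that often resets a large array, and uses little of it in between, can spend most of its time on the resets.
An \emph{initializable array} $Z[0\ldots N-1]$ with $\ell$-bit entries makes the reset an operation of its own.
For $0\le i<N$ and $0\le v<2^\ell$, it provides the following.
\begin{itemize}
\item $\opread(i)$: Report $Z[i]$.
\item $\opwrite(i,v)$: Replace $Z[i]$ by $v$.
\item $\opinit(v)$: Replace every entry of $Z$ by $v$.
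\end{itemize}
The first operation is an $\opinit$, and the memory may hold anything before it.

We use the model of Katoh and Goto~\cite{KG}.
The machine is a word RAM with word size $w\in\Omega(\log N)$ and constant-time arithmetic and bitwise operations, including multiplication and division.
Constants that depend only on $N$ and $\ell$ belong to the program.
An operation may use $O(w)$ bits of temporary space.
The bits kept between operations beyond the necessary $N\ell$ are called \emph{extra bits}.

Constant time for all three operations goes back to an exercise of Aho, Hopcroft and Ullman~\cite[Ex.~2.12]{AHU}, whose solution takes $O(N\log N+\ell)$ extra bits.
Navarro~\cite{Navarro} brought this down to $N+o(N)$.
Hagerup and Kammer~\cite{HK} reached one extra bit with $O(\log N)$ access time, and showed that without an extra bit the initialization has to overwrite the whole array.
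Loong, Nelson and Yu~\cite{LNY} reached one extra bit with amortized constant time for $\opwrite$.
Katoh and Goto~\cite{KG} settled the problem with their \emph{in-place chain technique}.

\paragraph{Our Contributions}
We give a simpler, self-contained proof of their theorem.

\begin{theorem}[Katoh and Goto~\cite{KG}]\label{thm:main}
For every $N$ and every $\ell\in O(w)$, an initializable array of $N$ entries of $\ell$ bits can be implemented with one extra bit so that $\opread$, $\opwrite$ and $\opinit$ take constant worst-case time.
\end{theorem}

There are two difficulties: the bookkeeping must share its space with the data, and old memory contents must not be mistaken for bookkeeping.
The chain technique meets both at once.
It defines the status of a block by whether the block forms a \emph{chain}, a pair of mutual pointers, with another block.
Storing or moving data can complete such a pair by accident, so the update and its proof alternate between moving data and repairing chains.

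We treat the two difficulties one after the other.
Lemma~\ref{lem:eager} concerns memory whose pointers have all been initialized.
There the whole update is the usual deletion from a sparse set, with two assignments added.
Lemma~\ref{lem:lazy} removes the initialization, and does not need to follow the movement of data.
Its idea is to regard the value being written as a pointer, and to initialize its target \emph{before} the value enters the array.
Then no initialized cell ever points to an uninitialized one, wherever the value is moved later, and there is nothing to repair.

\paragraph{Related Works}
The simplest earlier treatment that we know is Hagerup's~\cite{Hag17,Hag18}, given for choice dictionaries, which have some further operations.
He merges the cases of~\cite{KG} into one rematching step.
That step saves and restores a block, and uses a store routine that detects and removes spurious chains.
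Its proof treats a generic configuration of four indices and then two degenerate ones.
Kammer and Sajenko~\cite{KS} extend the chain technique to resizable arrays, where they recognize unintended chains by means of a second kind of chain.
Table~\ref{tab:comparison} compares our proof with the two closest ones.

\begin{table}[t]
\centering\small
\begin{tabular}{|l|p{5.3cm}|p{5cm}|}
\hline
Proof & Structure of a write & Unintended chains\\ \hline
Katoh and Goto~\cite{KG} & four cases, two of which split again and call a two-case subroutine & broken after storing, moving or filling a block\\ \hline
Hagerup~\cite{Hag17,Hag18} & save, restore, rematch, store & broken in the restore and in the store\\ \hline
This paper & delete from a sparse set, store & never arise\\ \hline
\end{tabular}
\caption{Three ways to obtain constant worst-case time with one extra bit.}
\label{tab:comparison}
\end{table}

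Several ingredients are borrowed.
The memory layout at which we arrive is that of~\cite{KG}: blocks of two cells, a moving boundary, and unwritten blocks that lend a cell to written ones.
So is the use of a self-pointer to make a cell harmless.
Our deletion has the same net effect as Hagerup's rematching.
Section~\ref{sec:general} uses the packing of~\cite{KG} and the method of~\cite{HK,KG,Hag17} for hiding variables in the array.
What we add is the derivation from a one-array sparse set, the rule of initializing targets in advance, and the resulting division of the proof.

\paragraph{Organization}
Section~\ref{sec:folklore} recalls sparse sets.
Section~\ref{sec:simple} gives the algorithm and its proof for wide entries, with two variables kept outside the array.
Section~\ref{sec:general} lifts both restrictions and proves Theorem~\ref{thm:main}.

\section{Folklore Sparse Sets}\label{sec:folklore}

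A sparse set~\cite{AHU,BT} stores a subset of $\{0,\ldots,n-1\}$ as a list $T[b],\ldots,T[n-1]$, together with the position $F[i]$ of each member $i$ in the list.
An index $i$ is a member exactly when $b\le F[i]<n$ and $T[F[i]]=i$, whatever $F$ holds at nonmembers.
A member $i$ is deleted by moving the first element of the list into its place:
\[
k\leftarrow F[i];\quad h\leftarrow T[b];\quad T[k]\leftarrow h;\quad F[h]\leftarrow k;\quad b\leftarrow b+1 .
\]
The full set is represented by $b=0$ and $F[t]=T[t]=t$ for all $t$.
Starting there and deleting members is familiar from random shuffling~\cite{Durstenfeld} and constraint solving~\cite{Domains}.
We do the same with a single array in the roles of both $F$ and $T$.
All the properties that we need are proved below.

\section{Initializable Arrays for a Simple Setting}\label{sec:simple}

In this section $Z$ has $n$ entries, and each is a pair $(x,y)$ of $m$-bit integers, where $2^m\ge n$ and $m\in O(w)$.
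We call $x$ the \emph{head} of the entry.
The memory consists of two arrays $P[0\ldots n-1]$ and $Q[0\ldots n-1]$ of $m$-bit cells, a counter $b\in\{0,\ldots,n\}$, and the initial pair $\initv$.
An index in $\{0,\ldots,n-1\}$ is \emph{written} if it has been written since the last $\opinit$, and \emph{blank} otherwise.

The cells $P[b\ldots n-1]$ list the blank indices.
A written entry $j$ would naturally be stored in $(P[j],Q[j])$, but for $j\ge b$ the cell $P[j]$ is taken by the list.
In that case $P[j]$ names a blank index, whose $Q$-cell is free to hold the head.
We therefore let $H(j)$ denote the following \emph{cell}:
\[
H(j)=\begin{cases}P[j]&\text{if }j<b,\\ Q[P[j]]&\text{if }j\ge b.\end{cases}
\]
Figure~\ref{fig:layout} shows an example.
Algorithm~\ref{alg} is the complete code; each line is evaluated from left to right.
It has no loops, so every operation takes constant worst-case time.

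\begin{figure}[t]
\[
\begin{array}{c|c|c||c|c|c|}
 &0&1&2&3&4\\ \hline
P&x_0&3&2&1&4\\ \hline
Q&y_0&x_3&\ast&y_3&\ast\\ \hline
\end{array}
\]
\caption{A state of the eager algorithm with $n=5$ and $b=2$.
The written entries are $Z[0]=(x_0,y_0)$ and $Z[3]=(x_3,y_3)$, and the list of blank indices is $2,1,4$.
A star is an arbitrary value.}
\label{fig:layout}
\end{figure}

\begin{algorithm}[t]
\caption{An initializable array of pairs}\label{alg}
\DontPrintSemicolon
\SetKwProg{Fn}{Function}{:}{}
\Fn{$\opinit(v)$}{
  $b\leftarrow0$;\quad $\initv\leftarrow v$\;
}
\Fn{$\opread(i)$}{
  $\touch(i)$\;
  \textbf{if} $\isblank(i)$ \textbf{then return} $\initv$ \textbf{else return} $(H(i),Q[i])$\;
}
\Fn{$\opwrite(i,(x,y))$}{
  $\touch(i)$;\quad $\touch(b)$;\quad $\touch(x)$\label{ln:touch}\;
  \If{$\isblank(i)$}{
    $k\leftarrow P[i]$;\quad $h\leftarrow P[b]$\;
    $P[k]\leftarrow h$;\quad $P[b]\leftarrow Q[h]$;\quad $P[h]\leftarrow k$;\quad $Q[h]\leftarrow Q[i]$;\quad $b\leftarrow b+1$\label{ln:delete}\;
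  }
  $H(i)\leftarrow x$;\quad $Q[i]\leftarrow y$\label{ln:store}\;
}
\Fn{$\isblank(i)$}{
  \textbf{return} $b\le P[i]<n$ \textbf{and} $P[P[i]]=i$\;
}
\Fn{$\touch(t)$}{
  \textbf{if} $b\le t<n$ \textbf{and not} ($P[t]<b$ \textbf{and} $P[P[t]]=t$) \textbf{then} $P[t]\leftarrow t$\;
}
\end{algorithm}

We first analyze the \emph{eager algorithm}.
This is Algorithm~\ref{alg} without the calls of $\touch$, but with an $\opinit$ that also sets $P[t]\leftarrow t$ for every $t$.
It has three invariants.
\begin{enumerate}
\item\label{inv:list} The list $P[b],\ldots,P[n-1]$ consists of the blank indices, each occurring once.
\item\label{inv:back} For $b\le t<n$, we have $P[P[t]]=t$, and either $P[t]=t$ or $P[t]<b$.
\item\label{inv:data} For every written $j$, we have $Z[j]=(H(j),Q[j])$.
\end{enumerate}

\begin{lemma}\label{lem:eager}
The eager algorithm maintains the invariants and answers every read correctly.
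\end{lemma}

\begin{proof}
The invariants hold after $\opinit$.
By Invariants~\ref{inv:list} and~\ref{inv:back}, the test $\isblank(i)$ succeeds exactly when $i$ is blank, and $P[i]$ is then the position of $i$ in the list.
With Invariant~\ref{inv:data}, this shows that $\opread$ is correct.

The first two invariants involve only the cells $P[t]$ with $t\ge b$ or $t$ blank.
The cells $H(j)$ and $Q[j]$ for written $j$ are not among these.
They are also pairwise distinct, since the listed indices are distinct and blank.
Hence Line~\ref{ln:store} correctly updates a written entry.
It remains to show that Line~\ref{ln:delete} turns a blank $i$ into a written index, with some arbitrary value.

Below, primes refer to the state after that line and unprimed symbols to the state before it.
We have $P[k]=i$ and $h\le b\le k$, and $h$ is blank.
The only cells assigned are $P[k]$, $P[b]$, $P[h]$ and $Q[h]$.

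\emph{The list.}
Consider a position $t>b$.
If $t=k$, then $P'[k]=h<b'$ and $P'[h]=k$.
If $t\ne k$, then $P'[t]=P[t]$.
This index is not $h$, because the list has no repetition, and it is not $b$ or $k$, because it equals $t$ or is less than $b$.
So it still points back to $t$, and Invariant~\ref{inv:back} holds.
The list has lost its first element $h$, which either was $i$ (if $k=b$) or has replaced $i$ (if $k>b$).
So Invariant~\ref{inv:list} holds.

\emph{The data.}
Let $j$ be a previously written index.
Then $j\ne h$, so $Q[j]$ is unchanged.
If $j=b$, its head is copied from $Q[h]$ to its new cell $P[b]$, and stays there because $h\ne b$.
If $j=k>b$, its head is copied from $Q[i]$ to its new cell $Q[h]$.
For any other $j$, the cell $H(j)$ is the same as before and is none of the four assigned cells.
So Invariant~\ref{inv:data} holds.
\end{proof}

We now show that $\touch$ supplies each omitted assignment $P[t]\leftarrow t$ in time.

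\begin{lemma}\label{lem:lazy}
Whatever the memory holds before an $\opinit$, Algorithm~\ref{alg} afterwards gives the same answers as the eager algorithm.
This remains true if further calls of $\touch$ are made between operations.
\end{lemma}

\begin{proof}
Run the two algorithms side by side from this $\opinit$ to the next, on two copies of the memory.
Write $P^*$ for the array $P$ of the eager run.
Call an index $t$ \emph{touched} once $\touch(t)$ has been executed in this period.
We prove by induction that
\begin{equation}\label{eq:agree}
\text{the runs agree on $b$ and $Q$, and $P[t]=P^*[t]$ for every touched $t$.}
\end{equation}
This is true just after $\opinit$.
A step of the induction is either one call of $\touch$, during which the eager run waits, or the remainder of a read or write, which both runs execute.

Consider the state before a step.
Line~\ref{ln:touch} has touched every written index, every index below $b$, and every index that is the head of a written entry.
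We deduce that
\begin{equation}\label{eq:isolated}
\text{if $t$ is untouched, then $P^*[j]=t$ holds for $j=t$ and for no other $j$.}
\end{equation}
Indeed, $t$ is blank and $t\ge b$, so by Invariant~\ref{inv:back} it is listed at position $t$, that is, $P^*[t]=t$.
Suppose that $P^*[j]=t$.
Since $t$ is not a head, $j$ is not a written index below $b$.
Thus $j$ is a position or a member of the list, and Invariant~\ref{inv:back} gives $j=P^*[P^*[j]]=P^*[t]=t$.

\emph{A call $\touch(t)$.}
We may assume $b\le t<n$.
Recall that $P$ and $P^*$ agree below $b$.
If $t$ is untouched, then by~\eqref{eq:isolated} no $j<b$ has $P[j]=t$, so the call sets $P[t]$ to $t=P^*[t]$.
If $t$ is already touched, then by Invariant~\ref{inv:back} either $P[t]=t$, or $P[t]<b$ and $P[P[t]]=t$, so the call changes nothing.

\emph{The remainder of an operation.}
It inspects $P$ only at the indices $i$, $P[i]$ and, in a write, $b$, the last two only if they are less than $n$.
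Of these, $i$ and $b$ have just been touched.
So $P[i]=P^*[i]$, and by~\eqref{eq:isolated} this is not an untouched index.
The two runs therefore see the same values, make the same assignments and return the same answer.
\end{proof}

\section{Initializable Arrays for a General Setting}\label{sec:general}

It remains to group the entries into pairs of wide cells, and to find room for $b$ and $\initv$ inside the array.
Both steps follow~\cite{KG}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put
\[
L=\lceil\log_2(N+1)\rceil,\qquad p=1+\lceil 2L/\ell\rceil,\qquad m=p\ell,\qquad n=\lfloor N/(2p)\rfloor .
\]
Then $n<2^L$ and $2L+\ell\le m<2L+2\ell$.
In particular $m\in O(w)$, so numbers of $2m$ bits can be fetched, stored and computed with in constant time.

\emph{Grouping.}
Cut the first $2pn$ entries into $n$ blocks of $2p$ entries.
View each block as a pair of $m$-bit integers, and maintain the blocks with Algorithm~\ref{alg}, which is correct by Lemmas~\ref{lem:eager} and~\ref{lem:lazy}.
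To read an entry, read its block and extract $\ell$ bits.
To write an entry, read its block, replace these bits and write the block back.
For $\opinit(v)$, use the initial block $vR$, where the constant $R=\sum_{j<2p}2^{j\ell}$ makes $vR$ consist of $2p$ copies of $v$.
The remaining entries take fewer than $2m$ bits.
They are stored plainly, and $\opinit$ overwrites them with a part of $vR$.
Packed together, $P$, $Q$ and these entries occupy exactly $N\ell$ bits.
If $n=0$, there are no blocks and we are done.

\emph{Hiding the variables.}
Apart from these $N\ell$ bits, we must remember $b$ and $v$ between operations.
The one extra bit records whether $b=n$.
If $b=n$, no index is blank, so $v$ is not needed.
If $b<n$, we finish the operation by calling $\touch(n-1)$.
By~\eqref{eq:agree} and Invariant~\ref{inv:list}, we then have $P[n-1]<n$.
The top $m-L\ge L+\ell$ bits of this cell are thus zero, and we put $b$ and $v$ there.
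The next read or write begins by moving them to temporary space and resetting those bits to zero, which restores the state exactly.
An $\opinit$ needs nothing from the previous state.

Every operation takes constant worst-case time and $O(w)$ temporary bits, and $N\ell+1$ bits are kept between operations.
\end{proof}

As written, $\opread$ may modify the memory.
If this is unwanted, it can keep its $O(1)$ modifications in temporary space and discard them, which leaves the memory as if the read had not been issued.

\end{document}
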